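\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\title[Short proofs of the Friedman--Laza theorems]{Short proofs of the
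Friedman--Laza theorems on singular Fano and Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedman and Laza on the first order
deformations of an isolated rational singularity, and of the resulting smoothing
theorems for Fano and Calabi--Yau varieties. An integration by parts replaces the
semipurity theorem. Unobstructedness is proved directly on the smooth locus, for
arbitrary isolated complete intersection singularities. One exact sequence in the
original local theorem fails in dimension $4$; we correct it and give a
counterexample. The smoothing theorems are unaffected.
\end{abstract}

\maketitle

\section*{Introduction}

Del Pezzo and $K3$ surfaces with rational double points can always be smoothed
\cite{BW}. For threefolds, Friedman \cite{F86} found that smoothing the nodes of a
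Calabi--Yau variety requires a relation among the exceptional curves of a small
resolution, while Fano varieties need no such condition. Namikawa and Steenbrink
\cite{N94,NS,N97,N02} treated more general threefold singularities. Friedman and Laza
\cite{FL} then passed to all dimensions. Their main theorem \cite[Theorem 2.1]{FL}
describes the space $T^1$ of first order deformations of an isolated rational
singularity by means of logarithmic $(n-1)$-forms on a resolution. It is
Theorem~\ref{main} below. It leads to the notions of $1$-irrational, $1$-Du Bois and
$1$-liminal singularities (Definition~\ref{classes}) and to three smoothing theorems.

In these theorems, $Y$ is a compact analytic variety of dimension $n\ge3$ with isolated
rational hypersurface singularities. We call $Y$ \textsl{Fano} if $\omega_Y^{-1}$ is
ample. We call it \textsl{Calabi--Yau} if $\omega_Y\cong\cO_Y$, $H^1(Y;\cO_Y)=0$, and
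some resolution satisfies the $\partial\db$-lemma.

\begin{theorem}\label{fano}
If $Y$ is Fano and its singularities are $1$-irrational, then $Y$ has a smoothing with
Fano fibers. The condition on the singularities is automatic for $n=3$.
\end{theorem}

\begin{theorem}\label{cy}
Let $Y$ be Calabi--Yau with $1$-irrational singularities. Let $Z''$ be the set of
$1$-liminal points, and let $Y'\to Y$ be a good resolution of these points only. For
$x\in Z''$ with link $L_x$, let $\varepsilon_x$ span the line $F^{n-1}H^n(L_x)$, and
let $\iota$ denote the map $H^n(L_x)\cong H_{n-1}(L_x)\to H_{n-1}(Y')$. The following
are equivalent:
\begin{enumerate}
\item[\rm(a)] $\sum_{x\in Z''}a_x\iota(\varepsilon_x)=0$ for some $a_x\in\C$, all nonzero;
\item[\rm(b)] $Y$ has a first order smoothing;
\item[\rm(c)] $Y$ has a smoothing over a disk with smooth total space.
\end{enumerate}
All small deformations of $Y$ have trivial dualizing sheaf.
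\end{theorem}

\begin{theorem}\label{three}
Let $Y$ be a Calabi--Yau threefold, and let $\overline Y\to Y$ be a small resolution of
its nodes, with exceptional curves $C_x$.
\begin{enumerate}
\item[\rm(i)] Some deformation of $Y$ is locally trivial at the nodes and smooths all
other singular points.
\item[\rm(ii)] If $\sum a_x[C_x]=0$ in $H_2(\overline Y)$ with all $a_x\neq0$, then $Y$
is smoothable.
\end{enumerate}
\end{theorem}

These contain \cite[Corollary 4.11, Theorem 5.8, Corollaries 5.10 and 5.12]{FL}. The
first two omit auxiliary hypotheses made in \cite{FL}, as was first done by Tenie
\cite{Te}. She also treats Du Bois complete intersections, and Imagi \cite{Im} has
results beyond complete intersections. Tenie's Calabi--Yau results rest on Friedman's
unobstructedness theorem \cite[Theorem 1.6]{F25} and on a theorem of Popa, Shen and Vo
on Du Bois complexes \cite{PSV}.

The proofs given here are simpler in two main respects.

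First, all of the local theory follows from Steenbrink's vanishing theorem, two short
propositions, and long exact sequences. Proposition~\ref{stokes} is an application of
Stokes' theorem. Together with a dimension count, it replaces the semipurity theorem,
which is usually deduced from the decomposition theorem. We use no equivariant
resolutions and no connectivity theorem for links. The known descriptions of $1$-liminal
points and of threefold points, which \cite{FL} quotes, follow in a few lines
(Corollary~\ref{hyp}).

Second, we quote no unobstructedness theorem for singular varieties and no theorem on Du
Bois complexes. An obstruction class on the smooth locus vanishes near the singular
points, since complete intersections are locally unobstructed. It therefore extends to a
resolution, where it is killed by a vanishing theorem or by the degeneration of the
logarithmic Hodge spectral sequence. The singularities play no further role. As a result,
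Theorem~\ref{unob} also removes the Du Bois hypothesis from \cite[Theorem 1.6]{F25}.

Several ideas are borrowed. Working modulo a submodule of $T^1$, and exploiting the
acyclicity of logarithmic de Rham complexes, come from \cite{NS,FL}. Lifting through a
two-term de Rham complex is the dual form of the method of \cite{F25}, which builds on
work of Namikawa and Imagi. In the Fano case the vanishing theorem is the one used by
Tenie, and we claim only a shorter presentation. Proposition~\ref{stokes} is an analytic
version of Mumford's negativity argument \cite{Mu}. Its conclusion is known from
\cite{St97}, and the resulting vanishing of $R^{n-1}\pi_*\Omega^1(\log E)$ is a theorem
of Musta\c{t}\u{a}, Olano and Popa \cite{MOP}.

\subsection*{A correction and the scope of the paper}
We prove every assertion of \cite[Theorem 2.1]{FL}, under weaker hypotheses, with one
exception. For $n\ge4$, the exact sequence and the dimension formula in its part (iv)
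require a larger group $\widetilde A$ in place of the group $A$ used there.
Example~\ref{counter} shows that the original statements are false for $n=4$. For $n=3$
the two groups coincide. We do not treat the results of \cite{FL} on weighted homogeneous
or non-isolated singularities.

\subsection*{Structure of the paper}
Section~\ref{s1} lists the results that we quote. Section~\ref{s2} contains the local
theorem. Sections~\ref{s3} and~\ref{s4} treat Fano and Calabi--Yau varieties.

\subsection*{Notation and conventions}
Throughout, $n\ge3$, and topological (co)homology has complex coefficients. Let $(X,x)$
be an isolated singularity of dimension $n$, with $X$ small, contractible and Stein. Let
$L$ be its link, $\fm$ its maximal ideal, and $U=X-\{x\}$. Resolutions
$\pi\colon\hX\to X$ are isomorphisms over $U$ and are \textsl{good}: the reduced fiber
$E=\bigcup E_i$ over $x$ is a simple normal crossing divisor. For compact $Y$, we write
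$Z$ for the finite singular set, $V=Y-Z$, and $\hY$ for a good resolution. Then $X$ is a
disjoint union of neighborhoods of the points of $Z$. We put
$\TT^i_Y=\Ext^i(\Omega^1_Y,\cO_Y)$ and $T^1=T^1_x=\Ext^1(\Omega^1_X,\cO_X)_x$.

On $\hX$ or $\hY$, set
\[
\cA^p=\Omega^p(\log E)(-E)\ \subseteq\ \Omega^p\ \subseteq\ \cB^p=\Omega^p(\log E).
\]
\emph{An omitted superscript means $p=n-1$.} Cohomology is taken on $\hX$ unless another
space is named. For a complex $\cC^\bullet$ of forms, $\sigma\cC^\bullet$ is the
subcomplex $\cC^{n-1}\to\cC^n$, in degrees $n-1$ and $n$. Finally,
$b^{p,q}=\dim H^q(\cA^p)$ and $\ell^{p,q}=\dim H^q(\cB^p/\cA^p)$.

\section{Preliminaries}\label{s1}

\subsection{Results from Hodge theory}

\begin{theorem}[Steenbrink {\cite[Theorem 2]{St85}, \cite[(3.7)]{St83}}]\label{van}
For $p+q>n$, we have $H^q(\cA^p)=0$. In the same range,
$H^q(\hY;\cA^p\otimes\pi^*M)=0$ if $Y$ and $\hY$ are projective and $M$ is an ample line
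bundle on $Y$. If $X$ is rational, then $H^q(\cO_{\hX}(-E))=0$ for $q>0$.
\end{theorem}

For $q<n$ and $\mathcal G$ locally free, $H^q_E(\mathcal G)$ is dual to
$H^{n-q}(\mathcal G^\vee\otimes\Omega^n)$ \cite{Kar}. Thus $H^q_E(\cB^p)$ is dual to
$H^{n-q}(\cA^{n-p})$, and
\begin{equation}\label{low}
H^q_E(\cB^p)=0\qquad\text{for }p+q<n.
\end{equation}
If $X$ is rational, duality also gives $H^q_E(\Omega^n)=H^q_E(\cB^n)=0$ for $q\le2$.
Hence, in that case,
\begin{equation}\label{trunc}
\HH^{n-1+q}_E(\sigma\cC^\bullet)=H^q_E(\cC^{n-1})\qquad
\text{for $q\le2$ and $\cC^\bullet=\Omega^\bullet$ or $\cB^\bullet$.}
\end{equation}
The complex $\cB^\bullet$ computes $H^*(U)$, and $\cA^\bullet$ computes $H^*(\hX,E)=0$.
Therefore
\begin{equation}\label{acyc}
\HH^*_E(\cB^\bullet)=0,\qquad \HH^*(\cA^\bullet)=0.
\end{equation}

\begin{theorem}[{\cite[3.2.13]{De}, \cite[\S1]{St83}, \cite[Chapter 6]{PS}}]\label{deg}
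The hypercohomology sequence of
$0\to\Omega^\bullet/\cA^\bullet\to\cB^\bullet/\cA^\bullet\to\cB^\bullet/\Omega^\bullet\to0$
is the link sequence
\[
\cdots\to H^k(E)\to H^k(L)\to H^{k+1}_E(\hX)\to\cdots.
\]
The Hodge spectral sequences of these three complexes degenerate at $E_1$ and define the
Hodge filtrations $F$. If $\hY$ satisfies the $\partial\db$-lemma and $D$ is a union of
components of $E$, then the spectral sequence of $\Omega^\bullet_{\hY}(\log D)$, which
converges to $H^*(\hY-D)$, also degenerates at $E_1$.
\end{theorem}

For each of these complexes, degeneration implies that
$\HH^k(\sigma\cC^\bullet)\to\HH^k(\cC^\bullet)$ is injective. The references assume
K\"ahler strata, but their proofs use only the Hodge decomposition. This holds on the
strata of $E$, which are Moishezon. The $\partial\db$-lemma descends under modifications
\cite[5.22]{DGMS} and survives blowing up a Moishezon center \cite{Stz}. By Hironaka's
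theorems, it therefore holds for every good resolution of $Y$ once it holds for one
resolution.

\subsection{Results from deformation theory}
The first lemma is essentially due to Schlessinger \cite{Sch}.

\begin{lemma}\label{depth}
Let $Y$ be Cohen--Macaulay, let $W$ be a deformation of an open subset of $Y$ over an
Artin ring, and let $\mathcal F$ be coherent on $W$. The restriction
$\Ext^i_W(\mathcal F,\cO_W)\to\Ext^i_{W-Z}(\mathcal F,\cO_W)$ is bijective for $i\le1$
and injective for $i=2$. The same holds for $X$. In particular,
\[
T^1=H^1(U;T_U),\quad \TT^1_Y=H^1(V;T_V),\quad \TT^2_Y\subseteq H^2(V;T_V),
\]
and $H^1(U;\cO)=0$, $H^1(V;\cO)=H^1(Y;\cO)$.
\end{lemma}
\begin{proof}
The sheaf $\cO_W$ is an iterated extension of copies of $\cO_Y$, which has depth $n\ge3$.
Its local cohomology sheaves along $Z$ thus vanish in degrees $\le2$, and so do the groups
$\Ext^i_Z(\mathcal F,\cO_W)$.
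\end{proof}

\begin{lemma}\label{extend}
Let $\cC^\bullet$ be a bounded complex of sheaves on $\hY$. A class in
$\HH^k(V;\cC^\bullet)$ that vanishes on $U$ extends to $\HH^k(\hY;\cC^\bullet)$.
\end{lemma}
\begin{proof}
Glue it to the zero class on $\hX$, using the Mayer--Vietoris sequence of
$\hY=V\cup\hX$.
\end{proof}

For a singular hypersurface $X=\{f=0\}$, the module $T^1=\cO_{X,x}/(\partial_if)$ is
cyclic and nonzero. A \textsl{first order smoothing} of $Y$ is a class in $\TT^1_Y$ that
generates $T^1_x$ for every $x\in Z$. Note that an element generates $T^1_x$ if and only
if it generates any given nonzero quotient module of $T^1_x$. The total space of a
deformation $f+tg(z,t)=0$ is smooth at $x$ exactly when its Kodaira--Spencer class
$g(z,0)$ is a generator. Sard's theorem and properness now give:

\begin{lemma}\label{smooth}
Let $Y$ have isolated hypersurface singularities and unobstructed deformations. Then $Y$
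has a first order smoothing if and only if it has a smoothing over a disk with smooth
total space.\qed
\end{lemma}

Put $R_k=\C[t]/(t^{k+1})$. For a deformation $Y_k$ of a reduced compact space $Y$ over
$R_k$, put $\TT^1(Y_k)=\Ext^1(\Omega^1_{Y_k/R_k},\cO_{Y_k})$, and let $Y_{k-1}$ be the
reduction to $R_{k-1}$.

\begin{theorem}[$T^1$-lifting \cite{Ran,Kaw,FM}]\label{lift}
If $\TT^1(Y_k)\to\TT^1(Y_{k-1})$ is surjective for all $k\ge1$ and all $Y_k$, then the
deformations of $Y$ are unobstructed.
\end{theorem}

\section{The local theory}\label{s2}

\subsection{The main theorem and its proof}
Let $(X,x)$ be an isolated rational Gorenstein singularity, and let $\hX$ be any good
resolution. A generator of $\omega_X$ identifies $T^1$ with $H^1(U;\Omega^{n-1}_U)$. Write
$\cB^{\le p}$ for the quotient complex $\cB^0\to\cdots\to\cB^p$, and set
\begin{align*}
A&=\Ker\{d\colon H^3_E(\cB^{n-3})\to H^3_E(\cB^{n-2})\},&
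K&=\Ker\{H^2_E(\Omega)\to H^2(\Omega)\},\\
\widetilde A&=\Ker\{d\colon \HH^n_E(\cB^{\le n-3})\to H^3_E(\cB^{n-2})\},&
K'&=\Ker\beta.
\end{align*}
Here $\beta\colon H^2_E(\Omega)=\HH^{n+1}_E(\sigma\Omega^\bullet)\to H^{n+1}_E(\hX)$ is
defined by \eqref{trunc}. Recall that $H^1(\cB/\cA)=\Gr^{n-1}_FH^n(L)$ and
$H^1(\cB/\Omega)=\Gr_F^{n-1}H^{n+1}_E(\hX)$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(i)] The sequence $0\to H^1(\cB)\to T^1\to H^2_E(\cB)\to0$ is exact.
\item[\rm(ii)] The sequence $0\to H^1(\cA)\to H^1(\cB)\to H^1(\cB/\cA)\to0$ is exact.
Hence $\dim T^1=b^{1,n-2}+b^{n-1,1}+\ell^{n-1,1}$.
\item[\rm(iii)] $H^1_E(\cA)=0$, or dually $H^{n-1}(\cB^1)=0$. The natural map
$H^1(\cA)\oplus H^1_E(\Omega)\to H^1(\Omega)$ is an isomorphism. The map
$H^1(\Omega)\to T^1$ is injective on the first summand and zero on the second.
\item[\rm(iv)] There is an exact sequence
$0\to H^2_E(\cB^{n-2})\xrightarrow{d}H^2_E(\cB^{n-1})\to\widetilde A\to0$. Hence
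\[\dim T^1=b^{n-1,1}+b^{2,n-2}+\ell^{n-1,1}+\dim\widetilde A.\]
We have $A\subseteq\widetilde A$, with equality if $n=3$. A three-dimensional complete
intersection $X$ has a good $\C^*$-action if and only if $A=0$.
\item[\rm(v)] $H^2_E(\cA)$ maps isomorphically onto $K$, and there are exact sequences
\[
0\to H^1(\cA)\to T^1\to K\to0,\qquad 0\to\Gr_F^{n-1}H^n(L)\to K\to H^2_E(\cB)\to0.
\]
\item[\rm(vi)] $K'\oplus\Gr_F^{n-1}H^n(L)\subseteq K$, and equality implies
$K'\cong H^2_E(\cB)$. On the second summand, $\beta$ is the map
$H^n(L)\to H^{n+1}_E(\hX)$ of the link sequence. The image of $\beta$ contains
$\Gr_F^{n-1}H^{n+1}_E(\hX)$. If it is no larger, then $K=K'\oplus\Gr_F^{n-1}H^n(L)$. For
$n=3$, we have $\Gr^2_FH^4_E(\hX)=H^4_E(\hX)$ and $\Gr_F^2H^3(L)=H^3(L)$, so that
\[K=K'\oplus H^3(L)\cong H^2_E(\cB)\oplus H^3(L).\]
\end{enumerate}
\end{theorem}

In \cite{FL} the resolution is equivariant, and either $n=3$ or $X$ is a complete
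intersection. Neither assumption is needed here.

Local coordinates show that $\cB^n/\cA^n=\cB^n/\Omega^n=\omega_E$ and that
$\Omega/\cA=\bigoplus_i\omega_{E_i}\subseteq\omega_E$. Since $H^0(\omega_E)$ injects into
$H^1_E(\Omega^n)=0$, we get
\begin{equation}\label{top}
H^0(\omega_E)=0,\qquad H^0(\Omega/\cA)=0.
\end{equation}
In particular $F^n=0$ on $H^n(L)$ and on $H^{n+1}_E(\hX)$. So $\Gr^{n-1}_F=F^{n-1}$ is a
subspace of each of these groups.

\begin{proposition}\label{stokes}
$H^0(\cB/\cA)=0$.
\end{proposition}
\begin{proof}
Let $s$ be a section. We may pull $s$ back to a higher good resolution, since this
changes nothing at the general points of the $E_i$. By Hironaka's Chow lemma \cite{Hi},
we may thus assume that $\hX$ is the blowup of an $\fm$-primary ideal $(g_1,\dots,g_r)$.
Embed $X$ in $\C^N$ with coordinates $w$, and put
\[
\varphi=\log\textstyle\sum_j|g_j|^2+|w|^2 .
\]
Then $\kappa=i\partial\db\varphi$ extends from $U$ to a K\"ahler form on
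$\hX\subseteq\C^N\times\mathbb P^{r-1}$. Where $E=\{z_1\cdots z_k=0\}$, the function
$\varphi$ is $\sum m_j\log|z_j|^2$ plus a $C^\infty$ function, with all $m_j>0$. So
$\partial\varphi$ is a $C^\infty$ section of $\cB^1$.

Lift $s$ locally to holomorphic sections $\eta_a$ of $\cB$. By \eqref{top}, $ds=0$, so
the $d\eta_a$ have no poles. Put $\eta=\sum\rho_a\eta_a$, where the $\rho_a$ have compact
support and sum to $1$ near $E$. Locally along $E$ we have
$\eta=\eta_b+\sum\rho_a(\eta_a-\eta_b)$, where the differences are sections of $\cA$.
Since $\cB^1\wedge\cA\subseteq\Omega^n$, both $\partial\eta$ and
$\partial\varphi\wedge\db\eta$ are $C^\infty$ on $\hX$.

Consider the nonnegative form $\Theta=i^{(n-1)^2}\eta\wedge\bar\eta$. The form
$\db\varphi\wedge\partial\Theta$ is a linear combination of
\[
\partial\eta\wedge\overline{\partial\varphi\wedge\eta}
\qquad\text{and}\qquad
\eta\wedge\overline{\partial\varphi\wedge\db\eta}.
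\]
Each is a $C^\infty$ form times a logarithmic form or its conjugate. So each is
$O(|z_1\cdots z_k|^{-1})$, and hence integrable.

Let $\chi$ be a smooth nondecreasing function, equal to $0$ near $-\infty$ and to $1$ near
$+\infty$. The form $\chi(\varphi+c)\,i\db\varphi\wedge\Theta$ has compact support in $U$.
By Stokes' theorem,
\[
\int_U\chi'(\varphi+c)\,i\partial\varphi\wedge\db\varphi\wedge\Theta
+\int_U\chi(\varphi+c)\,\kappa\wedge\Theta
=\int_U\chi(\varphi+c)\,i\db\varphi\wedge\partial\Theta .
\]
Both integrands on the left are nonnegative, and the right side is bounded independently
of $c$. Letting $c\to\infty$ gives $\int_U\kappa\wedge\Theta<\infty$. This says that
$\eta$ is $L^2$ for the metric $\kappa$. Then each $\eta_b$ is locally $L^2$ and so has no
poles. Thus $s\in H^0(\Omega/\cA)$, which is zero by \eqref{top}.
\end{proof}

\begin{proposition}\label{derham}
We have $H^1_E(\cB)=0$ and $H^2_E(\cB)\cong\HH^n_E(\cB^{\le n-2})$. The map
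$H^2_E(\cA)\to H^2_E(\cB)$ is surjective.
\end{proposition}
\begin{proof}
Since $\cB^\bullet/\sigma\cB^\bullet=\cB^{\le n-2}$, \eqref{acyc} and \eqref{trunc} give
$\HH^{n-2+q}_E(\cB^{\le n-2})\cong H^q_E(\cB)$ for $q=1,2$. For $q=1$ the left side is
zero by \eqref{low}.

For surjectivity, we show that $H^2_E(\cB)\to H^2(\cB/\cA)$ is zero. This map factors as
\[
H^2_E(\cB)=\HH^{n+1}_E(\sigma\cB^\bullet)\to
\HH^{n+1}(\sigma(\cB^\bullet/\cA^\bullet))\to H^2(\cB/\cA).
\]
The middle group injects into $\HH^{n+1}(\cB^\bullet/\cA^\bullet)$ by Theorem~\ref{deg}.
The resulting map from the first group factors through $\HH^{n+1}_E(\cB^\bullet)=0$. So
the first arrow is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The exact sequence $H^0(\cB/\cA)\to H^1_E(\cA)\to H^1_E(\cB)$ and the two propositions
give $H^1_E(\cA)=0$. Also $H^2(\cA)=0$ by Theorem~\ref{van}. We therefore have exact
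sequences
\begin{equation}\label{two}
\begin{gathered}
0\to H^1(\cA)\to T^1\to H^2_E(\cA)\to0,\\
0\to H^1(\cB/\cA)\to H^2_E(\cA)\to H^2_E(\cB)\to0.
\end{gathered}
\end{equation}

\smallskip\noindent
(i) This is the local cohomology sequence of $\cB$. It is exact on the left because
$H^1_E(\cB)=0$, and on the right by \eqref{two}.

\smallskip\noindent
(ii) Use $H^0(\cB/\cA)=H^2(\cA)=0$, and then (i) and duality.

\smallskip\noindent
(iii) The map $\gamma\colon H^1_E(\Omega)\to H^1(\Omega/\cA)=\bigoplus_iH^1(\omega_{E_i})$
is injective, since $H^1_E(\cA)=0$. Wedging with $dz_i/z_i$, where $z_i$ is a local
equation of $E_i$, gives injections
\[
\textstyle\bigoplus_iH^0(\Omega^{n-2}_{E_i})\hookrightarrow H^0(\cB/\Omega)
\hookrightarrow H^1_E(\Omega).
\]
By Hodge symmetry and Serre duality, $h^{n-2,0}(E_i)=h^{0,n-2}(E_i)=h^{n-1,1}(E_i)$.
So $\gamma$ is bijective. By \eqref{top}, the sequence
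$0\to H^1(\cA)\to H^1(\Omega)\to H^1(\Omega/\cA)$ is exact. As $\gamma$ factors through
its last arrow, we obtain the direct sum. The last assertion follows from \eqref{two} and
the local cohomology sequence of $\Omega$.

\smallskip\noindent
(iv) By \eqref{low}, $\HH^{n-1}_E(\cB^{\le p})=0$ for every $p$. This gives
$A\subseteq\widetilde A$ and the exact sequence
\[
0\to H^2_E(\cB^{n-2})\to\HH^n_E(\cB^{\le n-2})\to\HH^n_E(\cB^{\le n-3})\to H^3_E(\cB^{n-2}).
\]
Its second term is $H^2_E(\cB)$ by Proposition~\ref{derham}. This proves the stated
sequence, and the formula follows from (ii).

If $n=3$, then $\widetilde A=A$ by definition, so $\dim A=b^{1,1}-b^{2,1}$. The only
possibly nonzero groups $H^q(\cA^p)$ with $q>0$ are $H^1(\cA^1)$ and $H^1(\cA^2)$, by
Theorem~\ref{van} and the dual of $H^1_E(\cB)=0$. Hence, by \eqref{acyc},
\[
\dim A=\dim\Coker\{d\colon H^0(\cA^2)\to H^0(\Omega^3)\}.
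\]
For the last sentence of (iv) only, we quote the same two results as \cite{FL}. For a
rational complete intersection, this cokernel has dimension $\mu-\tau$, the Milnor number
minus the Tjurina number \cite[Proposition 3, Lemmas 2 and 3]{St97}. And $\mu=\tau$ if and
only if there is a good $\C^*$-action \cite{Sa,Vo}.

\smallskip\noindent
(v) The local cohomology sequence of $\Omega$ identifies $K$ with the cokernel of
$H^1(\Omega)\to T^1$. By (iii) this is $T^1/H^1(\cA)=H^2_E(\cA)$. Now use \eqref{two}.

\smallskip\noindent
(vi) As $H^2(\cA)=0$, we have
$H^2(\Omega)\subseteq H^2(\Omega/\cA)=F^{n-1}H^{n+1}(E)$. So $K$ is the kernel of the
composite of $\beta$ with $H^{n+1}_E(\hX)\to H^{n+1}(E)$. Thus $K'\subseteq K$.

Let $P=\Ker\{H^2_E(\Omega)\to H^2_E(\cB)\}$, the image of the coboundary $\partial$ on
$H^1(\cB/\Omega)$. The identification $\HH^n(\cB^\bullet/\Omega^\bullet)=H^{n+1}_E(\hX)$
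is the coboundary for the full complexes. Comparing it with the coboundary for the
subcomplexes $\sigma$ shows that $\beta\partial$ is the inclusion of
$F^{n-1}H^{n+1}_E(\hX)$. So $\beta$ maps $P$ isomorphically onto this subspace, and
$K'\cap P=0$.

By (v), $K\cap P=\Gr_F^{n-1}H^n(L)$. This gives the inclusion in (vi), and
$K'\cong H^2_E(\cB)$ when it is an equality. On $K\cap P$, the map $\beta$ is induced by
$\cB/\cA\to\cB/\Omega$, so it is the map of the link sequence. If $\beta(P)$ is the whole
image of $\beta$, then $H^2_E(\Omega)=K'\oplus P$, and so $K=K'\oplus(K\cap P)$.

Let $n=3$. On $H^4_E(\hX)$ and on $H^3(L)$, the piece $\Gr_F^3$ vanishes by \eqref{top},
and $\Gr_F^0$ vanishes trivially. The pieces $\Gr^1_F$ are $\bigoplus_iH^2(\cO_{E_i})$ and
$H^2(\cB^1|_E)$. They are Serre dual to $H^0(\Omega/\cA)=0$ and $H^0(\cB/\cA)=0$.
\end{proof}

\subsection{Hypersurface singularities}

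\begin{definition}[\cite{FL}]\label{classes}
The singularity is \textsl{$1$-irrational} if $K\ne0$, \textsl{$1$-Du Bois} if
$H^2_E(\cB)=0$, and \textsl{$1$-liminal} if both hold.
\end{definition}

These conditions do not depend on the resolution, since the groups $H^q(\cA^p)$ and
$H^q(\cB^p)$ do not. By (v), a singularity that is not $1$-Du Bois is $1$-irrational. Both
parts of the next result are known; the second is \cite[Theorem 2.2]{NS}.

\begin{corollary}\label{hyp}
Let $(X,x)$ be an isolated rational hypersurface singularity, not a smooth point.
\begin{enumerate}
\item[\rm(i)] If $X$ is $1$-liminal, then $K=F^{n-1}H^n(L)$ is one-dimensional.
\item[\rm(ii)] If $n=3$, then $X$ is $1$-irrational, and it is $1$-liminal if and only if
it is a node.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) By (v), $K=H^1(\cB/\cA)$. This nonzero quotient of the cyclic module $T^1$ is killed
by $\fm$, because $\fm\cB\subseteq\cA$.

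(ii) Suppose that $X$ is $1$-Du Bois. By (iv), $H^2_E(\cB^1)=0$, so its dual $H^1(\cA)$
vanishes and $K=T^1\neq0$. By (i), $\dim T^1=1$, so $X$ is a node. Conversely, a node has
$\dim T^1=1$ and $L=S^2\times S^3$. Then (vi) forces $K=H^3(L)$ and $H^2_E(\cB)=0$.
\end{proof}

\subsection{Why the correction is needed}
The argument in \cite{FL} for $\widetilde A=A$ examines the first two pages of the
spectral sequence of $\HH^*_E(\cB^\bullet)$. For $n\ge4$, later differentials can also hit
$H^2_E(\cB)$. The following example is not used elsewhere.

\begin{example}\label{counter}
Let $n=4$ and $f=z_1^4+\dots+z_5^4+g$, where $g=z_1\cdots z_5$. The blowup $\hX$ of the
origin is a good equivariant resolution, and $E$ is a smooth quartic threefold. Put
$\cO(j)=\cO_{\hX}(-jE)$. For $j\geq0$, the sheaf $\cO_E(j)$ has no higher cohomology. So
$\cO(j)$ has none, and $\pi_*\cO(j)=\fm^j$. In particular, $X$ is rational.

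On the blowup of $\C^5$, let $u$ be a local equation of the exceptional divisor. The forms
$dz_i/u$ are a basis of the logarithmic $1$-forms. Along $\hX$, the form $df/u^4$ vanishes
nowhere, and the quotient by it is $\cB^1$. With $\Lambda^k$ the space of constant
$k$-forms, the Koszul complex of $df$ gives a resolution
\[
0\to\cB^p\to\Lambda^{p+1}\otimes\cO(3-p)\to\Lambda^{p+2}\otimes\cO(6-p)\to\cdots .
\]
Let $J=(\partial_if)\subseteq\cO_{X,x}$. Since $\cA^p=\cB^p\otimes\cO(1)$, we find
\[
T^1=\cO_{X,x}/J,\quad H^1(\cB^3)=\fm^3/J,\quad H^1(\cA^3)=\fm^4/\fm J,\quad
H^2(\cA^2)=\fm^8/\fm^5J.
\]
These identifications are equivariant for the group $G$ of diagonal matrices
$(\zeta_i)$ with $\zeta_i^4=1$ and $\prod\zeta_i=1$.

The $G$-invariant monomials are the products of $g$ and the $z_i^4$. In $\cO_{X,x}$ we
have $g=\sum z_i\partial_if$ and $4z_i^4=z_i\partial_if-g$, so these elements lie in
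$\fm J$. An invariant monomial of degree $\geq8$ has at least two such factors, so it lies
in $\fm^5J$. Hence $H^1(\cA^3)$ and $H^2(\cA^2)$ have no nonzero invariants. By duality,
neither do $A\subseteq H^3_E(\cB^1)$ and $H^2_E(\cB^2)$. But
$H^2_E(\cB^3)=\cO_{X,x}/\fm^3$ contains the invariant $1$. By Theorem~\ref{main}(iv),
$\widetilde A$ has a nonzero invariant, so $\dim A<\dim\widetilde A$. Thus the exact
sequence and the formula in (iv) both fail with $A$ in place of $\widetilde A$.
\end{example}

\section{Fano varieties}\label{s3}

\begin{proof}[Proof of Theorem~\ref{fano}]
Take $\hY$ projective and put $\mathcal T=\cA\otimes\pi^*\omega_Y^{-1}$. Then
$\mathcal T|_V=T_V$, and $H^2(\hY;\mathcal T)=0$ by Theorem~\ref{van}.

A class in $\TT^2_Y\subseteq H^2(V;T_V)$ vanishes on $U$. Indeed,
$\Ext^2_X(\Omega^1_X,\cO_X)=0$, since $X$ is Stein and $\Omega^1_X$ has a two-term free
resolution. By Lemma~\ref{extend}, the class comes from $H^2(\hY;\mathcal T)=0$. So
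$\TT^2_Y=0$, and the deformations of $Y$ are unobstructed.

The same vanishing shows that
\[
\TT^1_Y=H^1(V;\mathcal T)\longrightarrow H^2_E(\hY;\mathcal T)=\textstyle\bigoplus_{x\in Z}K_x
\]
is surjective. Each $K_x$ is a nonzero quotient of $T^1_x$. A class that maps to a
generator of every $K_x$ is therefore a first order smoothing, and Lemma~\ref{smooth}
applies. The nearby fibers are Fano because ampleness is an open condition. The statement
for $n=3$ is Corollary~\ref{hyp}(ii).
\end{proof}

\section{Calabi--Yau varieties}\label{s4}

\begin{theorem}\label{unob}
Let $Y$ be a compact variety of dimension $n\ge3$ with arbitrary isolated complete
intersection singularities. Suppose that $\omega_Y\cong\cO_Y$, that $H^1(Y;\cO_Y)=0$, and
that $\hY$ satisfies the $\partial\db$-lemma. Then the deformations of $Y$ are
unobstructed.
\end{theorem}
\begin{proof}
Let $Y_k$ be a deformation over $R_k$. For $j\le k$, let $\Omega^\bullet_j$ be the
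relative de Rham complex of $Y_j$ on $V$. It resolves the constant sheaf $R_j$. Let $W$ be
$U$ or $V$. By Lemma~\ref{depth}, $H^1(W;\Omega^n_0)=0$, and by induction
$H^1(W;\Omega^n_j)=0$. Hence relative $n$-forms on $W$ lift from each order to the next.
Lifting a generator of $\omega_Y$ identifies $\Omega^{n-1}_j$ with the relative tangent
sheaf, so $\TT^1(Y_j)=H^1(V;\Omega^{n-1}_j)$ by Lemma~\ref{depth}. We also get exact
sequences
\begin{equation}\label{closed}
H^0(W;\Omega^n_j)\to\HH^n(W;\sigma\Omega^\bullet_j)\to H^1(W;\Omega^{n-1}_j)\to0.
\end{equation}
By Theorem~\ref{lift}, it suffices to show that the coboundary
\[
\delta\colon\HH^n(V;\sigma\Omega^\bullet_{k-1})\to\HH^{n+1}(V;\sigma\Omega^\bullet_0)
\]
of $0\to\sigma\Omega^\bullet_0\xrightarrow{t^k}\sigma\Omega^\bullet_k\to
\sigma\Omega^\bullet_{k-1}\to0$ is zero. Let $c$ be in its image.

\emph{The class $c$ vanishes on $U$.} By Lemma~\ref{depth}, $H^1(U;\Omega^{n-1}_j)$ is the
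direct sum over $x\in Z$ of the modules
$\Ext^1(\Omega^1_{Y_j/R_j},\cO_{Y_j})_x$. For a complete intersection, such a module is
the cokernel of the Jacobian matrix of the equations. It therefore surjects onto the
corresponding module of the previous order. So for $W=U$, both outer groups in
\eqref{closed} surject from $j=k$ onto $j=k-1$. The middle group then does too, and the
coboundary on $U$ is zero.

\emph{The class $c$ vanishes in $H^{n+1}(V;\C)$.} The coboundary for the full de Rham
complexes is that of the split sequence of constant sheaves $0\to\C\to R_k\to R_{k-1}\to0$.

By Lemma~\ref{extend}, $c$ extends to a class in $\HH^{n+1}(\hY;\sigma\cB^\bullet)$. By
Theorem~\ref{deg}, this group injects into $H^{n+1}(V;\C)$. So the extension is zero, and
$c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cy}]
Theorem~\ref{unob} and Lemma~\ref{smooth} show that (b) and (c) are equivalent. Since
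$H^1(Y;\omega_Y)=0$, a generator of $\omega_Y$ extends to all small deformations. It
remains to compare (a) and (b).

Let $Z'=Z-Z''$, and let $E'$ and $E''$ be the parts of $E$ over $Z'$ and $Z''$. Choose
$\hY$ to agree with $Y'$ over $Z''$, and put $\cC^\bullet=\Omega^\bullet_{\hY}(\log E')$.
Consider the exact sequence
\[
\HH^n(V;\sigma\cC^\bullet)\to\HH^{n+1}_E(\hY;\sigma\cC^\bullet)\to
\HH^{n+1}(\hY;\sigma\cC^\bullet).
\]
The first group surjects onto $\TT^1_Y$ by \eqref{closed}. The second is
$H^2_{E'}(\cB)\oplus H^2_{E''}(\Omega)$ by \eqref{trunc}. By Theorem~\ref{deg}, the third
injects into
\[
H^{n+1}(\hY-E')\cong H_{n-1}(\hY,E')=H_{n-1}(Y',Z')=H_{n-1}(Y').
\]
The resulting map from the second group to $H_{n-1}(Y')$ factors through
$\HH^{n+1}_E(\hY;\cC^\bullet)$, which is $H^{n+1}_{E''}(\hY)$ by \eqref{acyc}. So it kills
$H^2_{E'}(\cB)$, and on $H^2_{E''}(\Omega)$ it is induced by $\beta$.

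For $x\in Z'$, the module $T^1_x$ surjects onto $H^2_{E_x}(\cB)\neq0$ by
Theorem~\ref{main}(i). For $x\in Z''$, its image in $H^2_{E_x}(\Omega)$ is
$K_x=\C\varepsilon_x$ by Corollary~\ref{hyp}(i). By Theorem~\ref{main}(vi) and Poincar\'e
duality, $\varepsilon_x$ maps to $\iota(\varepsilon_x)$, up to sign. We obtain an exact
sequence
\[
\TT^1_Y\longrightarrow\bigoplus_{x\in Z'}H^2_{E_x}(\cB)\ \oplus\bigoplus_{x\in Z''}\C\varepsilon_x
\xrightarrow{\ (0,\,\iota)\ }H_{n-1}(Y').
\]
Each summand in the middle is a nonzero quotient of the corresponding $T^1_x$. So a class
in $\TT^1_Y$ is a first order smoothing exactly when it maps to a generator of every
summand. By exactness, such a class exists if and only if (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
By Corollary~\ref{hyp}(ii), all singular points are $1$-irrational and $Z''$ is the set of
nodes.

(ii) Take for $Y'$ the blowup of $\overline Y$ along the $C_x$. The composite
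$H_2(Y-Z'')\to H_2(Y')\to H_2(\overline Y)$ is an isomorphism, because the $C_x$ have real
codimension $4$. The link $L_x$ is an $S^3$-bundle over $C_x$, so a generator of
$H_2(L_x)$ maps to a nonzero multiple of $[C_x]$. The relation among the $[C_x]$ therefore
holds in $H_2(Y-Z'')$, hence in $H_2(Y')$, and Theorem~\ref{cy} applies.

(i) We use the reduction of \cite{FL}. The threefold $\overline Y$ is Calabi--Yau and has
no nodes, so it has a smoothing by Theorem~\ref{cy}. The contraction
$p\colon\overline Y\to Y$ satisfies $p_*\cO=\cO$ and $R^1p_*\cO=0$. Hence it extends to a
morphism from this smoothing to a deformation of $Y$ \cite[11.4]{KM}, which is an
isomorphism away from small neighborhoods of the nodes. Near a node, the deformation of
$Y$ has the form $z_1z_2-z_3z_4=s(t)$. A neighborhood $N$ of $C_x$ has $H^1(N;T_N)=0$, by
the theorem on formal functions, since $C_x$ has normal bundle $\cO(-1)^2$. So the
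deformation of $N$ is trivial to every finite order, and so is its contraction. Hence
$s=0$.
\end{proof}

\end{document}
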